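\documentclass[a4paper,11pt]{article}

\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\textit{Proof of the claim:} }{\hfill $\blacksquare$\par\medskip}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sub}{\mathbf{Sub}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\NC}{\mathcal{N}_C}

\title{A short proof of the Caprace--Radu theorem\\ on limits of simple groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be a locally finite tree in which every vertex has at least two neighbors. Caprace and Radu proved that, once the number of orbits is bounded, a closed subgroup of $\Aut(T)$ is a Chabauty limit of simple groups exactly when it has no proper open subgroup of finite index. We give a short elementary proof, for both topological and abstract simplicity. It needs neither tree lattices, nor Haar measure, nor a general simplicity criterion. The only result quoted is the textbook fact that a group acting on a tree with a fundamental domain is an amalgam of vertex stabilizers.
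\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}
\begin{flushright}
\begin{minipage}[t]{0.36\linewidth}\itshape\small
Un arbre, par-dessus le toit,\\
Berce sa palme.

\hfill\upshape (Paul Verlaine, \emph{Sagesse})
\end{minipage}
\end{flushright}

Since the work of Tits \cite{Tits}, the automorphism group of a locally finite tree $T$ has been a standard place to look for simple locally compact groups. A group is \textbf{abstractly simple} if it is non-trivial and has no proper non-trivial normal subgroup, and \textbf{topologically simple} if the same holds for closed normal subgroups. In general, simplicity does not pass to limits in the Chabauty space $\Sub(\Aut(T))$ of closed subgroups of $\Aut(T)$, so one is led to ask: \textit{how much of it survives?} Caprace and Radu gave a complete answer for groups with boundedly many orbits. For $C > 0$, let $\Sub(\Aut(T))_{\leq C}$ consist of the closed subgroups having at most $C$ orbits of vertices, and put
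$$\NC = \{H \in \Sub(\Aut(T))_{\leq C} \mid H \text{ has no proper open subgroup of finite index}\}.$$

\begin{theorem}[{Caprace--Radu \cite[Theorems~1.1 and~5.8]{CR}}]\label{theorem:main}
Suppose that every vertex of the locally finite tree $T$ has degree $\geq 2$, and let $C > 0$. Then the topologically simple members of $\Sub(\Aut(T))_{\leq C}$ form a set whose closure in $\Sub(\Aut(T))$ is $\NC$. The same is true of the abstractly simple members.
\end{theorem}

The purpose of this note is to give a short proof. In the original one, which is the only other proof we know of, most of the work goes into showing that $\NC$ is closed. The members of $\NC$ are shown to be unimodular, hence so is any limit $H$. The existence theorem of Bass--Kulkarni \cite{BK} then provides a free uniform lattice in $H$. The edge-indexed quotient graph is proved to be locally constant, so that a conjugacy theorem of Bass \cite{Bass} places a copy of that lattice in every group near $H$. The lattice serves to conjugate those groups into the $k$-closures of $H$, and finite index subgroups are finally tracked through $k$-closures and limits. The density of the simple groups is deduced from the simplicity theorem of Banks--Elder--Willis \cite[Theorem~7.3]{BEW} and the virtual freeness of a certain discrete quotient.

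We replace the first of these arguments by a direct comparison. A group $J \in \NC$ is an amalgam of finitely many vertex stabilizers. On each vertex stabilizer, a homomorphism with open kernel depends only on the action on a finite ball. If $J$ is close to $H$, then their stabilizers act alike on those balls, and a discrete quotient of $H$ can be copied to $J$ one stabilizer at a time. This gives the following.

\begin{theorem}\label{theorem:closed}
Let $T$ be a locally finite tree and $C > 0$. Every group in the closure of $\NC$ has at most $C$ orbits of vertices and has no proper open normal subgroup. In particular $\NC$ is closed in $\Sub(\Aut(T))$.
\end{theorem}

Open normal subgroups of infinite index are excluded as well, and this also shortens the proof of density. To see that the $k$-closure $H^{(k)}$ of a group $H \in \NC$ (defined in \S\ref{section:closure}) is simple, it is now enough to find one translation in each non-trivial normal subgroup, and to cut the tree along one edge of its axis.

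\begin{theorem}\label{theorem:simple}
Let $T$ and $C$ be as in Theorem~\ref{theorem:main}, and let $H \in \NC$. Then $H^{(k)}$ is abstractly simple for every $k \geq 1$.
\end{theorem}

As $H^{(k)} \to H$, Theorem~\ref{theorem:main} follows at once from these two statements.

\medskip

Several ingredients are borrowed, although we prove them here. The $k$-closure and its splitting along an edge are due to Banks--Elder--Willis \cite{BEW}. The idea of approximating $H$ by means of its $k$-closures is that of Caprace--Radu. They use an open normal subgroup of $H^{(k)}$ which turns out to be the whole group, and Theorem~\ref{theorem:simple} can also be extracted from the proof of \cite[Proposition~5.12]{CR}; for $k=1$, compare the simplicity criterion of Reid--Smith \cite{RS}. The commutator trick in Lemma~\ref{lemma:open} goes back to Tits \cite[\S4]{Tits}, and a general version for contraction groups appears in \cite{CRW}. Lemma~\ref{lemma:translation} is a flipping argument of the kind used by Caprace--Sageev \cite{CS}. Claim~\ref{claim:finite} in \S\ref{subsection:transfer} is the classical device for producing finite quotients of amalgams of finite groups, see \cite[\S II.2.6]{Serre}. Finally, the use of a presentation to compare Chabauty-close subgroups is familiar from the local rigidity of lattices, see Gelander--Levit \cite{GL}. Our contribution is the direct transfer of quotients in \S\ref{subsection:transfer}, together with the resulting shortcut to simplicity.

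\section{The Chabauty space}

Throughout, $T$ is a locally finite tree and $C > 0$. Edges are unoriented, and $B(v,r)$ is the set of vertices at distance $\leq r$ from $v$. For $G \leq \Aut(T)$, we write $G_v$ for the stabilizer of $v$ and $G_v^{[r]}$ for the pointwise stabilizer of $B(v,r)$.

A \textbf{cylinder} is the set of automorphisms that agree with a given automorphism on a given non-empty finite set of vertices. Cylinders are compact and open, and they form a countable base of the topology of $\Aut(T)$. The \textbf{Chabauty topology} on $\Sub(\Aut(T))$ is generated by the sets $\{H \mid H \cap U \neq \varnothing\}$ with $U$ open and $\{H \mid H \cap K = \varnothing\}$ with $K$ compact.

\begin{lemma}\label{lemma:Chabauty}
The Chabauty topology is generated by the countably many sets $\{H \mid H \cap O \neq \varnothing\}$ and $\{H \mid H \cap O = \varnothing\}$, where $O$ is a cylinder. In particular, if $H_n \to H$, then for given vertices $u, v$ and a given $r \geq 0$, the following hold for all large $n$.
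\begin{enumerate}[(i)]
\item The vertices $u$ and $v$ lie in the same $H_n$-orbit if and only if they lie in the same $H$-orbit.
\item The groups $(H_n)_v$ and $H_v$ induce the same permutation group on $B(v,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
These sets are open by definition. Conversely, an open set meeting $H$ contains a cylinder meeting $H$, and a compact set missing $H$ is covered by finitely many cylinders missing $H$. Each of (i) and (ii) involves only finitely many cylinders.
\end{proof}

\section{The \texorpdfstring{$k$}{k}-closure of a tree automorphism group}\label{section:closure}

Let $H \in \Sub(\Aut(T))$ and $k \geq 1$. The \textbf{$k$-closure} $H^{(k)}$ is the set of those $g \in \Aut(T)$ which, on each ball of radius $k$, agree with some element of $H$.

\begin{lemma}\label{lemma:closure}
The set $G = H^{(k)}$ is a closed subgroup containing $H$, and $G = H G_v^{[k]}$ for every vertex $v$. Moreover $H^{(k)} \to H$ as $k \to \infty$.
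\end{lemma}

\begin{proof}
The defining condition is stable under products, inverses and limits, because the balls of radius $k$ are finite and are permuted by $\Aut(T)$. If $g \in G$ agrees with $h \in H$ on $B(v,k)$, then $h^{-1}g \in G_v^{[k]}$. Finally, a cylinder whose defining finite set lies in a ball of radius $k$ meets $H^{(k)}$ if and only if it meets $H$, so Lemma~\ref{lemma:Chabauty} gives the convergence.
\end{proof}

Deleting an edge of $T$ leaves two components. Their vertex sets $Y$ and $Y^c$ are the \textbf{half-trees} bounded by that edge. An automorphism is \textbf{supported} in $Y$ if it fixes $Y^c$ pointwise.

\begin{lemma}\label{lemma:open}
Let $N$ be a normal subgroup of $G = H^{(k)}$, not necessarily closed. Suppose that $tY \subsetneq Y$ for some $t \in N$ and some half-tree $Y$. Then $G_x^{[k]} \leq N$, where $x$ is an endpoint of the edge bounding $Y$.
\end{lemma}

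\begin{proof}
Let $g \in G$ be supported in $Y$. Then $g_i = t^i g t^{-i}$ is supported in $t^iY$. For $i \geq 0$ these half-trees decrease strictly, so their distance from $Y^c$ tends to infinity. Hence the products $b_m = g_0 g_1 \cdots g_m$, which all fix $Y^c$ pointwise, are eventually constant on each ball and converge to some $b \in G$. From $b_{m+1} = g\, t b_m t^{-1}$ we get $b = g\, t b t^{-1}$, that is,
$$g = (b t b^{-1})\, t^{-1} \in N.$$
Since $t^{-1}Y^c \subsetneq Y^c$, the elements of $G$ supported in $Y^c$ belong to $N$ for the same reason.

Now let $g \in G_x^{[k]}$. As $k \geq 1$, it preserves $Y$, so $g = g'g''$ with $g', g'' \in \Aut(T)$ supported in $Y$ and $Y^c$ respectively. Every path from $Y$ to $Y^c$ passes through $x$. Thus the part of a ball $B(v,k)$ lying in the half-tree that does not contain $v$ is included in $B(x,k)$, where $g$ is trivial. It follows that, on $B(v,k)$, the automorphism $g'$ agrees with $g$ if $v \in Y$ and with the identity if $v \in Y^c$. Therefore $g' \in G$, and then $g'' \in G$. By the first paragraph both lie in $N$, and so does $g$.
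\end{proof}

\section{Discrete quotients of groups acting on trees}

\subsection{Fundamental domains}

A subtree $X$ of $T$ is a \textbf{fundamental domain} for $J \leq \Aut(T)$ if $J$ acts without inversion and the projection $X \to J \backslash T$ is an isomorphism of graphs. Thus $X$ contains exactly one member of each orbit of vertices and of each orbit of edges. The next statement is the one result that we quote.

\begin{proposition}\label{proposition:amalgam}
Let $X$ be a fundamental domain for $J \leq \Aut(T)$ and let $F$ be a group. For each vertex $v$ of $X$, let $\psi_v \colon J_v \to F$ be a homomorphism. If $\psi_v$ and $\psi_w$ agree on $J_v \cap J_w$ for every edge $\{v,w\}$ of $X$, then some homomorphism $J \to F$ extends all the $\psi_v$.
\end{proposition}

\begin{proof}
By \cite[\S I.4.5, Theorem~10]{Serre}, the group $J$ is the direct limit of the tree of groups formed by the stabilizers of the vertices and edges of $X$.
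\end{proof}

\begin{lemma}\label{lemma:domain}
Let $J \in \NC$. Every vertex $o$ of $T$ lies in a fundamental domain for $J$, which has at most $C$ vertices.
\end{lemma}

\begin{proof}
Let $E$ be a $J$-orbit of edges and $v$ be a vertex. Since $T$ is a tree, the parity of the number of times that a path crosses $E$ depends only on its endpoints. Taking paths from $v$ to $jv$ for $j \in J$, we obtain a homomorphism $J \to \Z/2\Z$. Its kernel contains $J_v$, hence is open, hence equals $J$. So a path whose endpoints lie in the same orbit never crosses an orbit of edges exactly once. This excludes inversions. It also excludes circuits in $J \backslash T$, including loops and double edges, since a circuit would lift to such a path. Thus $J \backslash T$ is a tree with at most $C$ vertices, and we lift it edge by edge, starting at $o$.
\end{proof}

\subsection{Transferring a quotient to a nearby group}\label{subsection:transfer}

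\begin{proof}[Proof of Theorem~\ref{theorem:closed}]
Let $H_n \to H$ with $H_n \in \NC$, and fix a vertex $o$. Only finitely many subtrees with at most $C$ vertices contain $o$. By Lemma~\ref{lemma:domain} we may therefore pass to a subsequence in which all the $H_n$ have a common fundamental domain $X \ni o$.

\begin{claim}\label{claim:generation}
The subtree $X$ meets every $H$-orbit of vertices, and $H$ is generated by the groups $H_v$ with $v \in X$.
\end{claim}

\begin{claimproof}
Let $L = \langle H_v \mid v \in X \rangle$, and let $u$ be a neighbor of some $v \in X$. Each $H_n$ has an element carrying the edge $\{v,u\}$ into $X$, and that element necessarily fixes $v$. By Lemma~\ref{lemma:Chabauty}~(ii), some element of $H_v$ carries $u$ into $X$. Thus $LX$ contains the neighbors of each of its vertices, and so contains all vertices of $T$. Given $h \in H$, choose $\ell \in L$ with $\ell h o \in X$. By Lemma~\ref{lemma:Chabauty}~(i), the vertices $o$ and $\ell h o$ of $X$ lie in the same $H_n$-orbit for large $n$, so they are equal. Hence $\ell h \in H_o \leq L$ and $h \in L$.
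\end{claimproof}

In particular $H$ has at most $C$ orbits of vertices. Let now $N$ be an open normal subgroup of $H$ and $\varphi \colon H \to H/N$ be the projection. Each group $Q_v = \varphi(H_v)$ is finite, because $H_v$ is compact.

\begin{claim}\label{claim:finite}
There are a finite group $F$ and injective homomorphisms $\rho_v \colon Q_v \to F$, for $v \in X$, such that $\rho_v$ and $\rho_w$ agree on $Q_v \cap Q_w$ for every edge $\{v,w\}$ of $X$.
\end{claim}

\begin{claimproof}
Take a set $\Omega$ with $\prod_{v \in X} |Q_v|$ elements, put $F = \Sym(\Omega)$, and let $\rho_v$ be a free action of $Q_v$ on $\Omega$. Run through $X$ in order of increasing distance from $o$. Each vertex $w \neq o$ has exactly one earlier neighbor $v$. The restrictions of $\rho_v$ and $\rho_w$ to $Q_v \cap Q_w$ are free actions on the same finite set, so they are isomorphic. We make them equal by conjugating $\rho_w$ in $F$.
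\end{claimproof}

Choose $r$ such that $H_v^{[r]} \leq N$ for all $v \in X$. By Lemma~\ref{lemma:Chabauty}~(ii), there is a term $J = H_n$ such that $J_v$ and $H_v$ induce the same permutation group on $B(v,r+1)$, hence also on $B(v,r)$, for all $v \in X$. As $\varphi|_{H_v}$ factors through the action on $B(v,r)$, we obtain surjective homomorphisms
$$\varphi_v \colon J_v \to Q_v, \qquad \varphi_v(j) = \varphi(h) \quad \text{for any $h \in H$ agreeing with $j$ on $B(v,r)$}.$$
Let $\{v,w\}$ be an edge of $X$ and $j \in J_v \cap J_w$. Some $h \in H$ agrees with $j$ on $B(v,r+1)$, which contains both $B(v,r)$ and $B(w,r)$. Therefore
$$\varphi_v(j) = \varphi(h) = \varphi_w(j) \in Q_v \cap Q_w.$$
By Claim~\ref{claim:finite} and Proposition~\ref{proposition:amalgam}, the maps $\rho_v \circ \varphi_v$ extend to a homomorphism $J \to F$. Its kernel has finite index and contains the open subgroup $J_o^{[r]}$. Since $J \in \NC$, this homomorphism is trivial. But $\varphi_v$ is surjective and $\rho_v$ is injective, so $Q_v$ is trivial for all $v \in X$. Claim~\ref{claim:generation} now gives $N = H$.

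Finally, the normal core of an open subgroup of finite index is open, so $H \in \NC$.
\end{proof}

\section{Limits of simple groups}

From now on every vertex of $T$ has degree $\geq 2$. In particular $T$ is infinite, and so is every group acting on it with finitely many orbits.

\begin{lemma}\label{lemma:translation}
Let $H \in \NC$ and let $N \leq \Aut(T)$ be a non-trivial subgroup normalized by $H$. Then $tY \subsetneq Y$ for some $t \in N$ and some half-tree $Y$.
\end{lemma}

\begin{proof}
Let $1 \neq a \in N$. Each vertex is the intersection of two edges, so there is an edge $e$ with $ae \neq e$. Name the half-trees $Y, Y^c$ bounded by $e$ in such a way that $ae$ lies in $Y^c$. One of the two half-trees $aY, aY^c$ bounded by $ae$ is then properly contained in $Y^c$. If it is $aY^c$, we are done. So assume that $aY \subsetneq Y^c$.

Write $e = \{v_0,v_1\}$ with $v_1 \in Y$, and extend it to a geodesic ray $v_0, v_1, v_2, \dots$, as the assumption on degrees allows. By Lemma~\ref{lemma:domain} the graph $H \backslash T$ is a finite tree, so the image of the ray backtracks. This means that, for some $i \geq 1$, an element $h \in H$ fixes $v_i$ and sends $v_{i-1}$ to $v_{i+1}$. The component of $T \setminus \{v_i\}$ through $v_{i-1}$ contains $Y^c$, while the one through $v_{i+1}$ is contained in $Y$. Thus $hY^c \cap Y^c = \varnothing$, so both $h$ and $h^{-1}$ map $Y^c$ into $Y$. The element $t = (hah^{-1})\,a$ of $N$ then satisfies
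\[
tY \subsetneq hah^{-1}Y^c \subseteq haY \subseteq hY^c \subseteq Y. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:simple}]
Let $N$ be a non-trivial normal subgroup of $G = H^{(k)}$. By Lemmas~\ref{lemma:translation} and~\ref{lemma:open}, it contains $G_x^{[k]}$ for some vertex $x$. Hence $N \cap H$ is an open normal subgroup of $H$, and Theorem~\ref{theorem:closed} gives $H \leq N$. By Lemma~\ref{lemma:closure} we conclude that $G = H G_x^{[k]} = N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
A topologically simple member of $\Sub(\Aut(T))_{\leq C}$ is infinite, so the normal core of any open subgroup of finite index is non-trivial, and is thus the whole group. Hence all topologically simple members, and in particular all abstractly simple ones, belong to $\NC$. That set is closed by Theorem~\ref{theorem:closed}. Conversely, every $H \in \NC$ is the limit of the groups $H^{(k)} \in \Sub(\Aut(T))_{\leq C}$ by Lemma~\ref{lemma:closure}, and these are abstractly simple by Theorem~\ref{theorem:simple}.
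\end{proof}

\begin{remark}
Caprace and Radu also prove a compactness theorem for topologically simple groups acting $2$-transitively on the ends of $T$, see \cite[Theorem~1.2]{CR}. Their proof depends on tree lattices only through the fact that a limit of such groups has no proper open subgroup of finite index. Theorem~\ref{theorem:closed} supplies this fact, so lattices can be dispensed with there too. Their further results, such as the index inequality for groups acting on general graphs \cite[Theorem~1.3]{CR}, are neither used nor reproved here.
\end{remark}

\end{document}
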